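# Coupled instantons beyond the gravitino equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Da Silva, Garcia-Fernandez, Lotay and Sá Earp proved that solutions of the gravitino equation are coupled instantons, and asked when a coupled instanton is generalized Ricci-flat. We prove a converse to their theorem in every dimension, for negative definite pairings. In dimension 7 it states that the coupled instanton equation for an arbitrary $G_2$-structure, with its canonical three-form, is equivalent to the heterotic $G_2$ system. Both hypotheses are needed.

We then show that all coupled instantons in dimension $n$ are generalized Ricci-flat if and only if $n\le 4$. For $n\ge5$ there are compact counterexamples with arbitrarily many moduli. Finally, an abelian coupled instanton on an exact Courant algebroid over a closed manifold is generalized Ricci-flat precisely when the universal cover has a parallel spinor. A homogeneous example shows that this fails for non-abelian ones.

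## 1 Introduction

Heterotic string theory provides a way of producing new instantons from given ones, found in dimension 7 by de la Ossa, Larfors and Svanes [dlOLS18a, dlOLS18b] and developed in complex geometry by Garcia-Fernandez and González Molina [GFGM23]. Its general form is due to da Silva, Garcia-Fernandez, Lotay and Sá Earp [dSGFLSE24]. Let $(M^n,g)$ be a connected spin manifold and $P\to M$ a principal $K$-bundle, with a non-degenerate invariant pairing $\langle\cdot,\cdot\rangle$ on the Lie algebra $\mathfrak k$. Suppose that a three-form $H$ and a connection $\theta$, with curvature $F$, satisfy the *heterotic Bianchi identity*

$$dH=\langle F\wedge F\rangle. \tag{1.1}$$

Set $\nabla^\pm=\nabla^g\pm\frac12g^{-1}H$, and define a connection on $TM\oplus\mathrm{ad}P$ by

$$D_Y(X+r)=\nabla^-_YX-g^{-1}\langle i_YF,r\rangle+d^\theta_Yr-F(Y,X). \tag{1.2}$$

Given a nowhere-vanishing real spinor $\eta$, the tuple $(g,H,\theta,\eta)$ is a *coupled instanton* if

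$$F_D\cdot\eta=0. \tag{1.3}$$

By [dSGFLSE24, Theorem 2.32], equation (1.3) follows from the *gravitino equation*

$$\nabla^+\eta=0,\qquad F\cdot\eta=0. \tag{1.4}$$

We call $(g,H,\theta)$ *generalized Ricci-flat* if, for some one-form $\zeta$,

$$\begin{aligned}\mathrm{Rc}-\tfrac14H^2+\textstyle\sum_j\langle i_{e_j}F,i_{e_j}F\rangle+\tfrac12L_{\zeta^\sharp}g&=0,\\ d^*H-d\zeta+i_{\zeta^\sharp}H&=0,\\ d_\theta^*F+(-1)^n*(F\wedge *H)+i_{\zeta^\sharp}F&=0.\end{aligned} \tag{1.5}$$

The choice of $\zeta$ amounts to that of a divergence operator. Problem 2 of [dSGFLSE24] asks for the conditions under which a coupled instanton solves (1.5), for a canonical $\zeta$.

Solutions of (1.4) in dimension 7 do so by [dSGFLSE24, Theorem 4.9], and the Hermitian case is treated in [GFGM23]. The closest work to ours is that of da Silva, Sá Earp and Vieira [dSSEV26]. They extend these results to geometries defined by a four-form, and express the generalized Ricci tensor of a coupled instanton, with $\zeta$ the Lee form, through the defect in the gravitino equation. Their formula shows that an obstruction may arise. It does not decide when the defect must vanish, or whether another $\zeta$ can remove the obstruction.

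We obtain four results.

First, Theorem 3.2 is a converse to [dSGFLSE24, Theorem 2.32] in every dimension, for negative definite pairings. For a coupled instanton whose unit spinor is $\nabla^+$-harmonic, the gravitino equation is equivalent to generalized Ricci-flatness with the canonical divergence, and also to one scalar inequality. Theorem 3.3 deduces that, for *any* $G_2$-structure $\varphi$ with canonical three-form $H_\varphi$, the triple $(\varphi,H_\varphi,\theta)$ is a coupled instanton if and only if it solves the heterotic $G_2$ system. Neither compactness nor integrability is assumed. A related converse in [dlOLS18a, dlOLS18b] starts from the nilpotency of an operator built from $D$, a stronger condition which includes integrability.

Second, Theorem 3.5 shows that these statements fail for indefinite pairings. For each $n\ge6$ there is a compact coupled instanton with $\nabla^+\eta=0$ which is not generalized Ricci-flat.

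Third, Proposition 2.4 and Theorem 4.3 show that the coupled instanton equation alone implies generalized Ricci-flatness exactly when $n\le4$. For every $n\geq 5$ and every closed oriented surface $\Sigma$, we construct counterexamples on $\Sigma\times S^3\times T^{n-5}$ with $K$ trivial. To our knowledge, no coupled instanton violating (1.5) for every $\zeta$ was previously known.

Fourth, we ask whether, for $M$ closed and $K$ trivial, a coupled instanton is generalized Ricci-flat precisely when the universal cover has a $\nabla^+$-parallel spinor. Theorem 5.1 proves this in all dimensions when $D$ is abelian. Theorem 5.3 disproves it in general, for every $n\ge18$. We do not settle the non-abelian case for $5\le n\le17$.

Section 2 collects the curvature identities and treats low dimensions. Section 3 contains the converse and its failure for indefinite pairings. The construction over surfaces occupies Section 4, and Section 5 is devoted to the last question.

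## 2 Coupled instantons and the generalized Ricci tensor

### 2.1 Background and conventions

Throughout, (1.1) is assumed. We write $\nabla=\nabla^+$, coupled to $\theta$ where appropriate, and $R$ for its curvature. We identify vectors and one-forms, and $\{e_i\}$ is a local orthonormal frame. Forms carry the Hodge inner product, also denoted $g$.

The real spinor bundle $S$ has inner product $(\cdot,\cdot)$, with $X\cdot X=-|X|^2$, and $e^{i_1\dots i_k}$ acts as $e_{i_1}\cdots e_{i_k}$. Forms of degree 1 and 2 act skew-symmetrically, and those of degree 3 and 4 symmetrically. We have

$$\nabla_X\eta=\nabla^g_X\eta+\tfrac14\,i_XH\cdot\eta .$$

Since (1.3) is unchanged by rescaling $\eta$, we always take $|\eta|=1$.

A two-form $\beta$ acts on forms by the infinitesimal rotation $\beta\diamond\alpha=\sum_k i_{e_k}\beta\wedge i_{e_k}\alpha$. The Clifford commutator of $\beta$ and $\alpha$ is $2\,\beta\diamond\alpha$. For $r\in\mathrm{ad}P$ put $F_r=\langle F,r\rangle$, and define

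$$\mathcal R(X,Y,Z,W)=g(R(X,Y)Z,W)-\langle F(X,Y),F(Z,W)\rangle .$$

We use two standard identities [Bis89, IP01], where $\mathfrak S$ is the cyclic sum:

$$g(R(X,Y)Z,W)=g(R_{\nabla^-}(Z,W)X,Y)+\tfrac12dH(X,Y,Z,W), \tag{2.1}$$

$$\mathfrak S_{X,Y,Z}\,g(R(V,X)Y,Z)=(\nabla_VH)(X,Y,Z)+\tfrac12dH(V,X,Y,Z).$$

Equation (1.1) reads $\frac12dH(V,X,Y,Z)=\mathfrak S_{X,Y,Z}\langle F(V,X),F(Y,Z)\rangle$, so the second identity becomes

$$\mathfrak S_{X,Y,Z}\,\mathcal R(V,X,Y,Z)=(\nabla_VH)(X,Y,Z). \tag{2.2}$$

Inserting (2.1) and (1.1) in the curvature of (1.2) gives the following known description.

**Lemma 2.1** ([GFGM23, Lemma 4.7], [dSGFLSE24, §§2.5–2.6]). *Up to sign, the matrix entries of $F_D$ are the two-forms*

$$\mathcal R(X,Y,\cdot,\cdot),\qquad \langle\nabla_XF,r\rangle,\qquad F_{[r,s]}-F_r\diamond F_s,$$

*for $X,Y\in TM$ and $r,s\in\mathrm{ad}P$. Thus (1.3) says that all of them annihilate $\eta$.*

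By [dSGFLSE24, (2.16), (2.24)], the system (1.5) is equivalent to the vanishing of the two tensors

$$\mathcal E_\zeta(X,Y)=\sum_i\mathcal R(X,e_i,e_i,Y)+(\nabla_X\zeta)(Y),\qquad \mathcal Y_\zeta=\sum_i(\nabla_{e_i}F)(e_i,\cdot)-i_\zeta F .$$

We write $\mathrm{Rc}^+_\zeta=(\mathcal E_\zeta,\mathcal Y_\zeta)$. Since $\mathrm{tr}\,\nabla\zeta=-d^*\zeta$, the integral of $\mathrm{tr}\,\mathcal E_\zeta$ over a closed manifold is independent of $\zeta$.

### 2.2 Adapted four-forms

**Definition 2.2.** *A four-form $\Psi$ is* adapted *if every entry $\beta$ of $F_D$ satisfies $\beta_{ij}=\frac12\sum_{k,l}\Psi_{ijkl}\beta_{kl}$. Its* Lee form *is $\zeta_\Psi(Y)=g(i_Y\Psi,H)$.*

A unit spinor defines a four-form $\Psi_\eta$ by $g(\Psi_\eta,\gamma)=(\gamma\cdot\eta,\eta)$. For a two-form $\beta$ and $i\neq j$,

$$(e_ie_j\beta\cdot\eta,\eta)=\tfrac12\textstyle\sum_{k,l}(\Psi_\eta)_{ijkl}\beta_{kl}-\beta_{ij}.$$

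Hence $\Psi_\eta$ is adapted for any coupled instanton. We denote its Lee form by $\zeta_\eta$; this is the canonical divergence.

The next formula is [dSSEV26, Theorem C], where $\Psi$ has a fixed algebraic type and determines $H$. We include the short proof because we need it without those restrictions.

**Proposition 2.3.** *If $\Psi$ is adapted and $\zeta=\zeta_\Psi$, then*

$$\mathcal E_\zeta(X,Y)=g(i_Y\nabla_X\Psi,H),\qquad \langle\mathcal Y_\zeta(Y),r\rangle=-g\big(i_Y(F_r\diamond\Psi),H\big).$$

*Proof.* By Lemma 2.1 and (2.2),

$$\sum_i\mathcal R(X,e_i,e_i,e_j)=\tfrac12\sum_{i,k,l}\Psi_{ijkl}\,\mathcal R(X,e_i,e_k,e_l)=-g(i_{e_j}\Psi,\nabla_XH).$$

Adding $(\nabla_X\zeta)(e_j)$ gives the first formula.

The identity $d^\theta F=0$ reads $\sum_ie^i\wedge\nabla_{e_i}F=-F\diamond H$. Therefore

$$\sum_i(\nabla_{e_i}F)_{ij}=\tfrac12\sum_{i,k,l}\Psi_{ijkl}(\nabla_{e_i}F)_{kl}=g(i_{e_j}\Psi,F\diamond H).$$

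The bilinear map $(\Psi,H)\mapsto\zeta$ is rotation-equivariant, so

$$F(\zeta,Y)=(F\diamond\zeta)(Y)=g\big(i_Y(F\diamond\Psi),H\big)+g(i_Y\Psi,F\diamond H).$$

Subtracting gives the second formula. $\square$

### 2.3 Dimensions at most four

**Proposition 2.4.** *If $n\le4$, every coupled instanton is generalized Ricci-flat, for any pairing.*

*Proof.* If $n\le3$, the zero form is adapted and Proposition 2.3 applies. If $n=4$, then $\Psi_\eta=f\,\mathrm{vol}$ and $F_D=f*F_D$. When $f$ is constant, Proposition 2.3 applies again.

Suppose that $f$ is not constant. Then $F_D$ vanishes on the non-empty open set $\{f^2\ne1\}$. Near any point $f$ omits one of the values $\pm1$, so $F_D$ is self-dual or anti-self-dual there. Thus $d_DF_D=0$ and $d_D*F_D=0$ on all of $M$. Unique continuation [Aro57] gives $F_D=0$, and the zero form is adapted. $\square$

## 3 From coupled instantons to the gravitino equation

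### 3.1 A converse in arbitrary dimension

Let $\slashed\nabla=\sum_ke_k\cdot\nabla_{e_k}$ be the Dirac operator of $\nabla^+$, and set

$$q=\sum_k(\nabla_{e_k}\eta,\ i_{e_k}H\cdot\eta).$$

We write $\langle F\cdot\eta,F\cdot\eta\rangle$ for the contraction using both the spinor product and the pairing on $\mathfrak k$.

**Lemma 3.1.** *A coupled instanton with $\slashed\nabla\eta=0$ satisfies*

$$\mathrm{tr}\,\mathcal E_{\zeta_\eta}=2q=-2|\nabla\eta|^2+\langle F\cdot\eta,F\cdot\eta\rangle. \tag{3.1}$$

*Proof.* In the Clifford algebra, $e^k\wedge H=-H\cdot e_k-i_{e_k}H$. Proposition 2.3 then gives

$$\mathrm{tr}\,\mathcal E_{\zeta_\eta}=\sum_kg(\nabla_{e_k}\Psi_\eta,e^k\wedge H)=2\sum_k\big((e^k\wedge H)\cdot\nabla_{e_k}\eta,\eta\big)=-2(H\cdot\slashed\nabla\eta,\eta)+2q .$$

This is the first equality. Since $\nabla$ has torsion $H$, we have (cf. [FI02])

$$\slashed\nabla^2=\nabla^*\nabla+\sum_{i<j}e_ie_jR(e_i,e_j)-\sum_ki_{e_k}H\cdot\nabla_{e_k}. \tag{3.2}$$

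On spinors, $R(X,Y)$ is half the Clifford product with the two-form $g(R(X,Y)\cdot,\cdot)$. By Lemma 2.1, $R(X,Y)\eta=\frac12\langle F(X,Y),F\cdot\eta\rangle$. Apply (3.2) to $\eta$ and pair with $\eta$. Using $|\eta|=1$, we obtain

$$0=|\nabla\eta|^2-\tfrac12\langle F\cdot\eta,F\cdot\eta\rangle+q. \qquad\square$$

The connection $D$ preserves the metric $g-\langle\cdot,\cdot\rangle$, which is Riemannian exactly when the pairing is negative definite. This includes the case of trivial $K$.

**Theorem 3.2.** *Assume that the pairing is negative definite. A tuple $(g,H,\theta,\eta)$, satisfying (1.1) and $|\eta|=1$, solves the gravitino equation if and only if it is a coupled instanton, $\slashed\nabla\eta=0$, and at least one of the following holds:*

*(a) $q\ge0$;*

*(b) $\mathrm{Rc}^+_{\zeta_\eta}=0$;*

*(c) $M$ is closed and $\mathrm{Rc}^+_\zeta=0$ for some $\zeta$.*

*In that case $q=0$ and (b) holds.*

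*Proof.* A solution of (1.4) is a coupled instanton by [dSGFLSE24, Theorem 2.32]. It has $\slashed\nabla\eta=0$ and $q=0$. It also has $\nabla\Psi_\eta=0$ and $F\diamond\Psi_\eta=0$, so (b) follows from Proposition 2.3.

Conversely, the right-hand side of (3.1) is non-positive, and it vanishes identically only if (1.4) holds. Each of (a) and (b) forces it to vanish. Under (c) its integral equals $\int_M\mathrm{tr}\,\mathcal E_\zeta=0$, so it vanishes as well. $\square$

### 3.2 The heterotic $G_2$ system

Let $n=7$. A unit spinor $\eta$ determines a $G_2$-structure $\varphi$, with torsion forms $\tau_0,\dots,\tau_3$. In the conventions of [dSGFLSE24], its canonical three-form is

$$H_\varphi=\tfrac16\tau_0\varphi-\tau_1\lrcorner *\varphi-\tau_3 .$$

This is defined whether or not $\varphi$ is integrable, that is, whether or not $\tau_2=0$. The *heterotic $G_2$ system* is

$$\tau_2=0,\qquad d\tau_0=0,\qquad F\wedge*\varphi=0,\qquad dH_\varphi=\langle F\wedge F\rangle. \tag{3.3}$$

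By [dSGFLSE24, Propositions 3.3 and 3.6, Theorem 4.9], equations (1.1) and (1.4) together are equivalent to (3.3) and $H=H_\varphi$.

**Theorem 3.3.** *Let $\varphi$ be any $G_2$-structure and $\theta$ any connection, and assume that the pairing is negative definite.*

1. *$(\varphi,H_\varphi,\theta)$ is a coupled instanton if and only if $(\varphi,\theta)$ solves (3.3).*
2. *Let $M$ be closed, and let $(\varphi,H,\theta)$ be a coupled instanton with $H-H_\varphi\in\Omega^3_{27}$. It is generalized Ricci-flat if and only if $H=H_\varphi$ and (3.3) holds.*

*Proof.* The derivative $\nabla^g\eta$ lies in

$$T^*\otimes\eta^\perp\cong\mathbf 1\oplus\mathbf 7\oplus\mathbf{14}\oplus\mathbf{27},$$

and its four components correspond to $\tau_0,\tau_1,\tau_2,\tau_3$. The pointwise computation of the characteristic connection in [FI02, §4] shows that adding $X\mapsto\frac14i_XH_\varphi\cdot\eta$ cancels all components except the one in $\mathbf{14}$. So, for $H=H_\varphi$, the tensor $\nabla\eta$ lies in $\mathbf{14}$.

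Neither $S=\mathbf 1\oplus\mathbf 7$ nor $\Lambda^3=\mathbf 1\oplus\mathbf 7\oplus\mathbf{27}$ contains $\mathbf{14}$. Now $\slashed\nabla\eta\in S$ is an equivariant linear function of $\nabla\eta$, and $q$ is an invariant bilinear function of $\nabla\eta$ and $H$. Both vanish by Schur's lemma, and the first claim follows from Theorem 3.2(a).

For general $H$ we get $\slashed\nabla\eta=\frac34(H-H_\varphi)\cdot\eta$. This vanishes when $H-H_\varphi\in\Omega^3_{27}$, so the second claim follows from Theorem 3.2(c). $\square$

*Remark* 3.4. If $d\varphi=0$ and $K$ is trivial, then $H_\varphi=0$ and the first claim follows from Bryant's formula $R_g=-\frac12|\tau_2|^2$ [Bry06]. Identity (3.1) plays the role of that formula in general.

### 3.3 Indefinite pairings

**Theorem 3.5.** *For each $n\ge6$, the manifold $S^3\times T^{n-3}$ carries a coupled instanton, with compact structure group and $\nabla^+\eta=0$, which is not generalized Ricci-flat. In particular, for $n=7$ its $G_2$-structure is integrable and $H=H_\varphi$.*

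*Proof.* Let $M=\mathrm{SU}(2)\times(\mathbb R/4\pi\mathbb Z)^{n-3}$. Take an invariant orthonormal coframe with $de^1=e^{23}$, $de^2=e^{31}$, $de^3=e^{12}$, and $e^j=dx^j$ for $j\ge4$. For $H=e^{123}$ this coframe is $\nabla$-parallel. Put

$$a=\tfrac1{\sqrt2}(e^1+e^5),\qquad z=\tfrac1{\sqrt2}(e^1-e^5),\qquad \Psi'=e^{234}\wedge a .$$

The fields $e_1-e_5,e_6,\dots,e_n$ generate a free isometric torus action. The quotient is a closed Riemannian four-manifold, with horizontal coframe $e^2,e^3,e^4,a$ and volume form $\Psi'$. Every closed oriented Riemannian four-manifold has a non-flat self-dual $\mathrm{SU}(2)$-connection [Tau84]. Pull one back to $M$ and call its curvature $F'$.

The two-form

$$f=\sqrt2\,e^{12}+e^{46}=a\wedge e^2+(z\wedge e^2+e^{46})$$

is closed and $\nabla$-parallel, and a non-zero multiple of it is the curvature of a circle bundle. Together, these give a connection $\theta_0$ with group $K_0=\mathrm{SU}(2)\times\mathrm U(1)$. Take $K=K_0\times K_0$ and $\theta=(\theta_0,\theta_0)$, with opposite definite pairings on the two factors. Then $\langle F(X,Y),F(Z,W)\rangle=0$, so (1.1) holds and $\mathcal R=0$.

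The Clifford elements $\iota_1=e_2e_3e_4a$ and $\iota_2=ze_2e_4e_6$ are commuting involutions. Multiplication by $e_3$ and $e_6$ permutes their four joint eigenspaces transitively. Hence there is a parallel unit spinor with $\iota_1\eta=\iota_2\eta=\eta$.

Horizontal self-dual forms annihilate the $+1$-eigenspace of $\iota_1$, and they form a parallel subbundle. So the components of $F'$ and $\nabla F'$ annihilate $\eta$. From $\iota_2\eta=\eta$ we get $f\cdot\eta=ae_2\cdot\eta$, which again lies in the $+1$-eigenspace of $\iota_1$. Thus the Clifford commutator of any two components of $F$ annihilates $\eta$. Finally, each $F_{[r,s]}$ is a component of $F'$. By Lemma 2.1, we have a coupled instanton.

Apply Proposition 2.3 to the same data with the circle factors omitted. The form $\Psi'$ is adapted to these data, it is parallel, and $F'\diamond\Psi'=0$. Its Lee form is $\zeta'=e^4/\sqrt2$, so

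$$\textstyle\sum_i(\nabla_{e_i}F')(e_i,\cdot)=i_{\zeta'}F'.$$

Therefore $\mathcal Y_\zeta=0$ would give $i_{\zeta-\zeta'}F'=0$ and $i_\zeta f=0$. A non-zero self-dual form is non-degenerate, so the first equation forces $\zeta(e_4)=1/\sqrt2$ wherever $F'\ne0$. The second, evaluated on $e_6$, forces $\zeta(e_4)=0$. $\square$

*Remark* 3.6. This provides the example sought in [dSGFLSE24, Remark 4.12]. It becomes explicit if the gauge factor $\mathrm{SU}(2)$ is replaced by $\mathrm{SL}(2,\mathbb R)$. Choose $A,B\in\mathfrak{sl}(2,\mathbb R)$ with $[A,B]=B\neq0$. The connection $\frac1{\sqrt2}e^4\otimes A+a\otimes B$ has self-dual curvature $\frac1{\sqrt2}(e^{23}+e^4\wedge a)\otimes B$, and the same proof applies.

## 4 Coupled instantons from surfaces

From now on the coupled instantons have trivial $K$, so that $dH=0$ and $D=\nabla^-$. In other words, the Courant algebroid is exact.

### 4.1 Reduction to a scalar equation

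Our ansatz is the usual Chern–Simons lift to a principal bundle, cf. [BH15]. Over a surface its curvature has rank one, and (1.3) becomes a single equation.

Let $\Sigma$ be a closed oriented Riemannian surface with Gauss curvature $\kappa$. In a local orthonormal coframe,

$$de^1=-b\wedge e^2,\qquad de^2=b\wedge e^1,\qquad db=\kappa\,e^{12}.$$

Let $\Phi>0$ be a function on $\Sigma$ with $\int_\Sigma\Phi\,e^{12}=4\pi d$ for an integer $d$.

Choose a basis $\xi_3,\xi_4,\xi_5$ of $\mathfrak{su}(2)$ with $[\xi_3,\xi_4]=\xi_5$ and cyclic permutations, and let $U=\exp(\mathbb R\xi_3)\cong\mathbb R/4\pi\mathbb Z$. There is a principal $U$-bundle $Q\to\Sigma$ with local connection forms $a\,\xi_3$ satisfying $da=\Phi e^{12}$. Set

$$M^5=Q\times_U\mathrm{SU}(2).$$

Since $\mathrm{SU}(2)$-bundles over surfaces are trivial, $M^5\cong\Sigma\times S^3$.

With $h$ the local fibre coordinate, write $dh\,h^{-1}+a\,\xi_3=\sum_{j=3}^5e^j\xi_j$. Then

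$$de^3=e^{45}+\Phi e^{12},\qquad de^4=e^{53}+a\wedge e^5,\qquad de^5=e^{34}-a\wedge e^4.$$

A change of trivialisation of $Q$ fixes $e^3$ and rotates $(e^4,e^5)$. So the following tensors are globally defined:

$$g=\sum_{j=1}^5(e^j)^2,\qquad H=e^3\wedge(e^{45}-\Phi e^{12}). \tag{4.1}$$

Moreover, $dH=(e^{45}+\Phi e^{12})\wedge(e^{45}-\Phi e^{12})=0$.

**Lemma 4.1.** *For the data (4.1),*

$$\mathcal R=-e^{12}\otimes\beta,\qquad \beta=(\kappa-\Phi^2)\,e^{12}-d\Phi\wedge e^3-\Phi\,e^{45}. \tag{4.2}$$

*There is a unit spinor making them a coupled instanton if and only if*

$$(\kappa-\Phi^2)^2+|d\Phi|^2=\Phi^2. \tag{4.3}$$

*Proof.* Consider the skew matrix of one-forms whose non-zero entries above the diagonal are

$$\omega^1{}_2=b,\qquad\omega^1{}_3=-\Phi e^2,\qquad\omega^2{}_3=\Phi e^1,\qquad\omega^4{}_5=-a .$$

The structure equations give $de^i+\sum_j\omega^i{}_j\wedge e^j=i_{e_i}H$, so this is the connection matrix of $\nabla$. The non-zero entries of $\Omega=d\omega+\omega\wedge\omega$ above the diagonal are

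$$\Omega^1{}_2=(\kappa-\Phi^2)e^{12},\qquad\Omega^j{}_3=-d\Phi(e_j)\,e^{12}\quad(j=1,2),\qquad\Omega^4{}_5=-\Phi e^{12}.$$

This is (4.2).

Write $\beta=\beta'-\Phi e^{45}$. The form $\beta'$ lives on the span of $e_1,e_2,e_3$, so it is decomposable and commutes with $e^{45}$. The eigenvalues of $\beta$ on spinors are therefore $\pm i|\beta'|\pm i\Phi$, with equal multiplicities. There is a kernel exactly when $|\beta'|=\Phi$, which is (4.3). The kernel then has rank 4, half that of $S$.

The bundle $TM^5$ is the pull-back of $T\Sigma\oplus\mathbb R\oplus N$, where $N$ is a plane bundle of degree $\pm2d$. This sum is spin, and the coefficients of $\beta$ are functions on $\Sigma$. So the kernel of $\beta$ is pulled back from a rank 4 bundle over a surface, and it has a unit section. $\square$

### 4.2 Compact solutions

We first record a topological obstruction. For gradient solitons a stronger statement is known, see [Str26, Theorem 2.4].

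**Lemma 4.2.** *If a closed manifold carries a solution of (1.5) with negative definite pairing, then its fundamental group has subexponential growth.*

*Proof.* The first equation in (1.5) gives $\mathrm{Rc}+\frac12L_{\zeta^\sharp}g\ge0$. On the universal cover, let $J(r)$ be the polar volume density along a minimising unit-speed geodesic $c$, and let $m=J'/J$. Then

$$m'+\frac{m^2}{n-1}\le-\mathrm{Rc}(\dot c,\dot c)\le\frac{d}{dr}\zeta(\dot c).$$

The form $\zeta$ is bounded, and $m(1)$ and $J(1)$ are uniformly bounded above by comparison geometry. Put $I(r)=\int_1^rm$. Integration and the Cauchy–Schwarz inequality give

$$I'\le C-\frac{I^2}{(n-1)r}\qquad(r\ge1),$$

for a uniform $C>0$. Thus $I$ decreases whenever it exceeds the increasing function $\sqrt{C(n-1)r}$. Since $I(1)=0$, it never exceeds it. Hence $J(r)\le J(1)e^{\sqrt{C(n-1)r}}$, and volumes of balls grow subexponentially. The Švarc–Milnor lemma finishes the proof. $\square$

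**Theorem 4.3.** *Let $\Sigma$ be a closed oriented surface of genus $\gamma$, let $n\ge5$, and let $M=\Sigma\times S^3\times T^{n-5}$.*

1. *$M$ carries coupled instantons with trivial $K$ which are not generalized Ricci-flat.*
2. *They occur in families with arbitrarily many moduli, up to diffeomorphism, in a fixed class $[H]$.*
3. *If $\gamma\ge2$, then $M$ has no solution of (1.5) at all, for any bundle with negative definite pairing.*

*Proof.* We solve the following branch of (4.3):

$$\kappa=\Phi^2-\sqrt{\Phi^2-|d\Phi|^2},\qquad|d\Phi|<\Phi,\qquad\int_\Sigma\Phi\,\mathrm{vol}=4\pi d. \tag{4.4}$$

By Lemma 4.1, a solution gives a coupled instanton on $M^5$. Its spinor defines an $\mathrm{SU}(2)$-structure with $\beta\in\mathfrak{su}(2)$. On the product with a flat torus, any unit spinor fixed by $\mathrm{SU}(2)$ then satisfies (1.3). By (4.2),

$$\mathrm{tr}\,\mathcal E_0=2(\kappa-\Phi^2)<0 .$$

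So $\int_M\mathrm{tr}\,\mathcal E_\zeta<0$ for every $\zeta$, and (1.5) cannot hold.

Fix an integer $d\ge\max(1,\gamma)$ and put

$$\Phi_0=1+\frac{1-\gamma}{d}>0 .$$

Let $g_0$ be a metric on $\Sigma$ of constant curvature and area $4\pi d/\Phi_0$. By Gauss–Bonnet its curvature is $\kappa_0=\Phi_0^2-\Phi_0$. Thus $(g_0,\Phi_0)$ solves (4.4), which proves the first claim.

For the second, let $w$ be a smooth function, small in $C^{1,\alpha}$. We look for a solution with metric $e^{2u}g_0$ and $\Phi=t+w$, where $t\in\mathbb R$. With $\Delta_0=d^*d$, the equations are

$$\Delta_0u+\kappa_0-e^{2u}\Big(\Phi^2-\sqrt{\Phi^2-e^{-2u}|dw|_0^2}\Big)=0,\qquad\int_\Sigma\Phi e^{2u}\mathrm{vol}_0=4\pi d .$$

At $(u,t,w)=(0,\Phi_0,0)$, their linearisation in $(u,t)\in C^{2,\alpha}\times\mathbb R$ is

$$(\dot u,\dot t)\longmapsto\Big((\Delta_0-2\kappa_0)\dot u-(2\Phi_0-1)\dot t,\ \int_\Sigma(2\Phi_0\dot u+\dot t)\,\mathrm{vol}_0\Big).$$

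On constants, its determinant is the area times $-2\kappa_0+2\Phi_0(2\Phi_0-1)=2\Phi_0^2\neq0$. On functions of mean zero, $\Delta_0-2\kappa_0$ is invertible if $\gamma\ge1$, since $\kappa_0\le0$. If $\gamma=0$ its kernel consists of odd functions, and we restrict $u$ and $w$ to be even under the antipodal map. The implicit function theorem and elliptic regularity give a smooth solution for every sufficiently small $w$.

By (4.2) and (4.3), $|F_D|$ is a fixed multiple of $t+w$. So the differences between critical values of $w$ are diffeomorphism invariants of $(g,H)$. Taking Morse functions $w$ with many critical points and varying their critical values gives arbitrarily many moduli. The class $[H]\in H^3(M^5,\mathbb R)\cong\mathbb R$ is determined by the integral over a fibre, which is independent of $w$.

The last claim follows from Lemma 4.2, because $\pi_1(\Sigma)$ has exponential growth when $\gamma\geq2$. $\square$

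*Remark* 4.4. For $n=7$ these are coupled $G_2$-instantons. Hence the hypothesis $H=H_\varphi$ in Theorem 3.3(1) cannot be dropped, even if one asks only for generalized Ricci-flatness.

*Remark* 4.5. For constant $\Phi$, equation (1.5) has no solution $\zeta$ even locally. Indeed, $\mathcal E_\zeta=0$ reads $\nabla\zeta=\Phi(e^1\otimes e_1+e^2\otimes e_2)$. Differentiating gives $R\,\zeta=-2\Phi^2e^{12}\otimes e_3$, whereas $R\,\zeta$ is orthogonal to $e_3$ by (4.2).

## 5 Generalized Ricci-flat coupled instantons

We continue with trivial $K$. Equation (1.3) then says $R(X,Y)\eta=0$ for all $X,Y$. The spinor $\eta$ itself need not be parallel, as any unit spinor on a flat torus shows. The natural question is whether some parallel spinor exists.

### 5.1 Abelian coupled instantons

We call a coupled instanton *abelian* if, at each point, the endomorphisms $F_D(X,Y)$ commute with one another. All the examples in Section 4 are abelian.

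**Theorem 5.1.** *An abelian coupled instanton with trivial $K$, on a closed manifold, is generalized Ricci-flat if and only if the universal cover has a non-zero $\nabla^+$-parallel spinor.*

*Proof.* Suppose that parallel spinors exist on the universal cover, and let $\chi_1,\dots,\chi_m$ be an orthonormal basis of them. The form $\frac1m\sum_j\Psi_{\chi_j}$ is independent of the basis, so it descends to $M$. It is parallel and adapted, and Proposition 2.3 gives (1.5).

Conversely, suppose that (1.5) holds. Then $(g,H)$ is a compact steady generalized Ricci soliton. Such solitons are gradient [OSW06], [GFS21, Chapter 6], so $\mathcal E_{df}=0$ for some function $f$.

*Step 1: a Yang–Mills equation for $\nabla$.* Let $\bar\nabla$ act on $\mathcal R$ by $\nabla^-$ in the first two slots and by $\nabla$ in the last two. By (2.1), the second Bianchi identity of $\nabla^-$ is

$$\mathfrak S_{Z,X,Y}\big\{(\bar\nabla_Z\mathcal R)(A,B,X,Y)+\mathcal R(A,B,H(Z,X),Y)\big\}=0. \tag{5.1}$$

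Let $\rho(B,Y)=\sum_i\mathcal R(e_i,B,Y,e_i)$, and let $\bar\nabla$ act on it by $\nabla^-$ in $B$ and by $\nabla$ in $Y$. Since $\nabla-\nabla^-=H$,

$$(\bar\nabla_X\rho)(B,Y)=\sum_i\big\{(\bar\nabla_X\mathcal R)(e_i,B,Y,e_i)+\mathcal R(e_i,B,Y,H(X,e_i))\big\}.$$

Setting $Z=A=e_i$ in (5.1) and summing, we obtain

$$\sum_i(\bar\nabla_{e_i}\mathcal R)(e_i,B,X,Y)=-(\bar\nabla_X\rho)(B,Y)+(\bar\nabla_Y\rho)(B,X)-\rho(B,H(X,Y)).$$

Now $\rho(B,Y)=-(\nabla_Bdf)(Y)=-(\nabla^-_Ydf)(B)$. So the right-hand side equals $g(R_{\nabla^-}(X,Y)df,B)$, and (2.1) gives

$$\sum_i(\bar\nabla_{e_i}R)(e_i,B)=R(df,B). \tag{5.2}$$

*Step 2: differentiation preserves the kernel of $R$.* Let $\mathcal K$ be the space of smooth spinors $\chi$ with $R(X,Y)\chi=0$ for all $X,Y$. Differentiate this equation. The Bianchi identity $d^\nabla R=0$ and (5.2) give, respectively,

$$\mathfrak S_{X,Y,Z}\,R(X,Y)\nabla_Z\chi=0,\qquad\sum_iR(e_i,B)\nabla_{e_i}\chi=0. \tag{5.3}$$

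Commuting skew endomorphisms can be simultaneously put in block-diagonal form. By (2.1), at each point there is thus an orthonormal basis in which

$$R=\sum_\mu e^{2\mu-1}\wedge e^{2\mu}\otimes R_\mu,\qquad R_\mu\in\mathfrak{so}(n).$$

The first equation in (5.3) gives $R_\mu\nabla_{e_k}\chi=0$ for $k\notin\{2\mu-1,2\mu\}$. The second gives the same for the remaining two values of $k$. Hence $\nabla_X\mathcal K\subset\mathcal K$ for every vector field $X$. By induction, all covariant derivatives of $R$ annihilate $\mathcal K$, and in particular $\eta$.

*Step 3: holonomy.* The soliton satisfies

$$d^*df+|df|^2-|H|^2=\text{const},\qquad\mathrm{Rc}=\tfrac14H^2-\mathrm{Hess}f,\qquad\Delta H=-d\,i_{df}H;$$

for the first equation see [dSGFLSE24, (2.32)]. In harmonic coordinates this is an analytic second-order system for $(f,g,H)$. Its symbol is triangular, with non-zero multiples of the symbol of the Laplacian on the diagonal. So the solution is real-analytic [Mor58].

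For an analytic connection, the holonomy algebra at $x$ is spanned by the curvature and its covariant derivatives at $x$ [KN, Chapters II–III]. It therefore annihilates $\eta(x)$, which extends to a parallel spinor on the universal cover. $\square$

### 5.2 A non-abelian example

We use a homogeneous ansatz of a kind familiar from current–current deformations of products of WZW models [GMM87, GS17]. Related Bismut Ricci-flat spaces appear in [PR22, LW23].

Let $A$ and $B$ be compact simply connected groups, with invariant inner products $(\cdot,\cdot)$ on their Lie algebras $\mathfrak a$ and $\mathfrak b$. Let $L:\mathfrak b\to\mathfrak a$ be linear, and suppose that

$$h(u,v)=(u,v)-(Lu,Lv)$$

is positive semi-definite, with kernel $\mathfrak n$. Suppose also that

$$L[u,v]=[Lu,Lv]\qquad(u\in\mathfrak n,\ v\in\mathfrak b), \tag{5.4}$$

and that $\{Lu+u:u\in\mathfrak n\}$ is the Lie algebra of a torus $T\subset A\times B$.

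The map $\pi(X+u)=(X-Lu,\ u\bmod\mathfrak n)$ identifies the tangent space of $M=(A\times B)/T$ with $\mathfrak a\oplus\mathfrak b/\mathfrak n$. By (5.4), $(\cdot,\cdot)\oplus h$ defines an invariant metric $g$. For $X\in\mathfrak a$, define $\omega_X\in\mathfrak{so}(\mathfrak b/\mathfrak n)$ by

$$h(\omega_Xu,v)=(X,\ L[u,v]-[Lu,Lv]). \tag{5.5}$$

**Lemma 5.2.** *The map $\Gamma(X+u)=\mathrm{ad}_X\oplus\omega_X$ defines an invariant metric connection on $M$ whose torsion is a closed three-form. Its curvature is*

$$R(\pi(X+u),\pi(Y+v))=0\oplus R_0(X,Y),\qquad R_0(X,Y)=[\omega_X,\omega_Y]-\omega_{[X,Y]}.$$

*Proof.* By (5.4), $\Gamma$ is $T$-equivariant and $\omega_{Lu}=\mathrm{ad}_u$ for $u\in\mathfrak n$. So $\Gamma$ extends the isotropy representation. By Wang's theorem [KN, Chapter X], it defines an invariant connection, with curvature $[\Gamma x,\Gamma y]-\Gamma[x,y]$ and torsion $\Gamma(x)\pi y-\Gamma(y)\pi x-\pi[x,y]$. This gives the curvature formula.

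On the pairs $(X,Y)$, $(X,u)$ and $(u,v)$, the torsion equals

$$([X,Y],\,0),\qquad(-[X,Lu],\ \omega_Xu),\qquad(L[u,v],\,-[u,v]).$$

Pairing with $\pi Z=(Z,0)$ and $\pi w=(-Lw,w)$ shows that it is totally skew, with

$$\begin{aligned}H(X,Y,Z)&=([X,Y],Z),&H(X,Y,u)&=-([X,Y],Lu),\\H(X,u,v)&=(X,L[u,v]),&H(u,v,w)&=-([u,v],w).\end{aligned}$$

On $A\times B$, this is the difference of the two Cartan three-forms plus the differential of the two-form $(X+u,Y+v)\mapsto(X,Lv)-(Y,Lu)$. Hence it is closed. $\square$

**Theorem 5.3.** *There is a simply connected homogeneous space*

$$M^{18}=\big(\mathrm{SU}(2)^4\times\mathrm{SU}(3)\big)/T^2$$

*carrying a coupled instanton with trivial $K$ which solves (1.5) with $\zeta=0$, and for which $\nabla^+$ has no non-zero parallel spinor, even locally. Products with flat tori give closed examples in all dimensions $n\ge18$.*

*Proof.* *Step 1: the data.* Let $\mathfrak a=\mathfrak{su}(2)^3$. The $j$-th summand has an orthogonal basis $p_j,\ q_j,\ z_j=[p_j,q_j]$, with

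$$|p_j|=|q_j|=1,\qquad|z_1|^2=|z_2|^2=\tfrac32,\qquad|z_3|^2=\tfrac52 .$$

Thus $[z_j,p_j]=|z_j|^2q_j$ and $[z_j,q_j]=-|z_j|^2p_j$.

Let $\mathfrak b=\mathfrak{su}(3)\oplus\mathfrak{su}(2)$, with orthonormal basis $t_1,\dots,t_8,s_1,s_2,s_3$. Here $[s_1,s_2]=s_3$ and cyclically, and the $c_{ijk}=([t_i,t_j],t_k)$ are the Gell-Mann constants

$$c_{123}=1,\qquad c_{147}=c_{165}=c_{246}=c_{257}=c_{345}=c_{376}=\tfrac12,\qquad c_{458}=c_{678}=\tfrac{\sqrt3}2 .$$

Define $L$ through its adjoint:

$$L^*(p_1,q_1,p_2,q_2)=\tfrac1{\sqrt2}(t_4,t_5,t_6,t_7),\qquad L^*p_3=L^*q_3=0,$$

$$L^*z_1=[t_4,t_5],\qquad L^*z_2=[t_6,t_7],\qquad L^*z_3=t_3+s_3 .$$

Let $\mathfrak c$ be the Cartan subalgebra spanned by $t_3,t_8,s_3$. For $u\in\mathfrak c$ we have $[Lu,p_j]=(u,L^*z_j)q_j$ and $[Lu,q_j]=-(u,L^*z_j)p_j$. It follows that $L^*[Lu,X]=[u,L^*X]$ for all $X$. Taking adjoints, (5.4) holds for every $u\in\mathfrak c$.

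The splitting $\mathfrak b=\mathfrak c\oplus\mathfrak c^\perp$ is $h$-orthogonal. An $h$-orthonormal basis of $\mathfrak c^\perp$ is

$$e_1=t_1,\quad e_2=t_2,\quad e_j=\sqrt2\,t_j\ \ (4\le j\le7),\quad s_1,\quad s_2 .$$

On $\mathfrak c$, in dual coordinates, $h=\frac1{15}(2t^3-3s^3)^2$. So $h\ge0$, and $\mathfrak n$ is spanned by $t_8$ and $3t_3+2s_3$. The isotropy algebra is spanned by

$$z_1+z_2+\sqrt3\,t_8,\qquad z_1-z_2+2z_3+3t_3+2s_3 .$$

These commute and have adjoint eigenvalues in $i\mathbb Q$, so they generate a two-torus. The quotient $M^{18}$ is simply connected. It is spin, because $TM\oplus\mathbb R^2$ is trivial.

*Step 2: the connection.* Each $\omega_X$ kills $\mathfrak c/\mathfrak n$. On $\mathfrak c^\perp$, formula (5.5) gives $\omega_{p_3}=\omega_{q_3}=0$ and, as two-forms,

$$\omega_{p_1}=-\tfrac12(e^{17}+e^{26}),\quad\omega_{q_1}=\tfrac12(e^{16}-e^{27}),\quad\omega_{p_2}=\tfrac12(e^{24}-e^{15}),\quad\omega_{q_2}=\tfrac12(e^{14}+e^{25}),$$

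$$\omega_{z_1}=\tfrac12e^{12}+\tfrac12e^{45}+e^{67},\quad\omega_{z_2}=-\tfrac12e^{12}+e^{45}+\tfrac12e^{67},\quad\omega_{z_3}=e^{12}+e^{45}-e^{67}+s^{12}.$$

Identify $\mathfrak c^\perp$ with $\mathbb C^4$ through the unitary basis $(f_0,f_1,f_2,f_3)=(e_1,e_4,e_6,s_1)$, where $i(f_0,f_1,f_2,f_3)=(e_2,e_5,-e_7,s_2)$. In terms of the elementary matrices $E_{jk}$,

$$\omega_{p_1}=\tfrac i2(E_{02}+E_{20}),\quad\omega_{q_1}=\tfrac12(E_{20}-E_{02}),\quad\omega_{p_2}=-\tfrac i2(E_{01}+E_{10}),\quad\omega_{q_2}=\tfrac12(E_{10}-E_{01}),$$

$$\omega_{z_1}=i\,\mathrm{diag}(\tfrac12,\tfrac12,-1,0),\qquad\omega_{z_2}=i\,\mathrm{diag}(-\tfrac12,1,-\tfrac12,0),\qquad\omega_{z_3}=i\,\mathrm{Id}.$$

Taking commutators, we find $R_0(z_j,\cdot)=0$. The non-zero components are

$$\begin{aligned}R_0(p_1,q_1)=R_0(p_2,q_2)&=-\tfrac i2(E_{11}-E_{22}),\\R_0(p_1,p_2)=-R_0(q_1,q_2)&=\tfrac14(E_{21}-E_{12}),\\R_0(p_1,q_2)=R_0(q_1,p_2)&=-\tfrac i4(E_{12}+E_{21}),\\R_0(p_3,q_3)&=-i\,\mathrm{Id}.\end{aligned} \tag{5.6}$$

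*Step 3: the Ricci tensor.* We have $(0,u)=\pi(Lu+u)$. The map $L$ sends $e_4,e_5,e_6,e_7$ to $p_1,q_1,p_2,q_2$, and kills $e_1,e_2,s_1,s_2$. So $\mathcal E_0(\pi(Y+v),\cdot)$ is the vector

$$R_0(Y,p_1)f_1+iR_0(Y,q_1)f_1+R_0(Y,p_2)f_2-iR_0(Y,q_2)f_2 .$$

For $Y=p_1,q_1,p_2,q_2$, it equals $\frac12-\frac14-\frac14=0$ times $f_1,\ if_1,\ f_2,\ -if_2$, respectively. For the other basis vectors every term vanishes. Hence (1.5) holds with $\zeta=0$.

*Step 4: spinors.* As a $\mathfrak u(4)$-module, $S\otimes\mathbb C$ is a sum of copies of $\Lambda^*\mathbb C^4\otimes\det^{-1/2}$. The kernel of $i\,\mathrm{Id}$ in each copy is $\Lambda^2\mathbb C^4$.

By (5.6), the curvature spans $\mathbb R\,i\,\mathrm{Id}$ and the algebra $\mathfrak{su}(2)$ acting on $f_1,f_2$. Its kernel in each copy is spanned by $f_1\wedge f_2$ and $f_0\wedge f_3$. The spinors annihilated by $R$ thus form a subbundle of rank $\frac18\,\mathrm{rk}\,S\ge64>18$. A unit section of it gives a coupled instanton. The rank also exceeds the dimension on products with flat tori.

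The holonomy algebra contains the curvature and is stable under brackets with every $\omega_X$ [KN, Chapter X]. The matrices $\omega_{p_j},\omega_{q_j}$ for $j=1,2$ generate the simple algebra $\mathfrak{su}(3)$ acting on $f_0,f_1,f_2$. So the holonomy algebra contains $\mathfrak{su}(3)\oplus\mathbb R\,i\,\mathrm{Id}$. Under $\mathfrak{su}(3)$ we have $\Lambda^2\mathbb C^4\cong\mathbb C^3\oplus\overline{\mathbb C^3}$, which has no invariant vector. Hence there is no non-zero parallel spinor. $\square$

## References

[Aro57] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).

[BH15] D. Baraglia and P. Hekmati, *Transitive Courant algebroids, string structures and T-duality*, Adv. Theor. Math. Phys. 19 (2015).

[Bis89] J.-M. Bismut, *A local index theorem for non Kähler manifolds*, Math. Ann. 284 (1989).

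[Bry06] R. Bryant, *Some remarks on $G_2$-structures*, Proc. Gökova Geometry-Topology Conference 2005 (2006).

[dlOLS18a] X. de la Ossa, M. Larfors and E. E. Svanes, *The infinitesimal moduli space of heterotic $G_2$ systems*, arXiv:1704.08717.

[dlOLS18b] X. de la Ossa, M. Larfors and E. E. Svanes, *Restrictions of heterotic $G_2$ structures and instanton connections*, arXiv:1709.06974.

[dSGFLSE24] A. A. da Silva Jr., M. Garcia-Fernandez, J. D. Lotay and H. N. Sá Earp, *Coupled $G_2$-instantons*, arXiv:2404.12937.

[dSSEV26] A. A. da Silva Jr., H. N. Sá Earp and B. S. Vieira, *Ricci-flat string algebroids*, arXiv:2608.22455.

[FI02] T. Friedrich and S. Ivanov, *Parallel spinors and connections with skew-symmetric torsion in string theory*, Asian J. Math. 6 (2002).

[GFGM23] M. Garcia-Fernandez and R. González Molina, *Futaki invariants and Yau's conjecture on the Hull–Strominger system*, arXiv:2303.05274.

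[GFS21] M. Garcia-Fernandez and J. Streets, *Generalized Ricci Flow*, Amer. Math. Soc., 2021.

[GMM87] E. Guadagnini, M. Martellini and M. Mintchev, *Scale invariant sigma models on homogeneous spaces*, Phys. Lett. B 194 (1987).

[GS17] G. Georgiou and K. Sfetsos, *Integrable flows between exact CFTs*, JHEP 11 (2017).

[IP01] S. Ivanov and G. Papadopoulos, *Vanishing theorems and string backgrounds*, Class. Quantum Grav. 18 (2001).

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, vols. I–II, Interscience, 1963 and 1969.

[LW23] J. Lauret and C. Will, *Bismut Ricci flat generalized metrics on compact homogeneous spaces*, arXiv:2301.02335.

[Mor58] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I*, Amer. J. Math. 80 (1958).

[OSW06] T. Oliynyk, V. Suneeta and E. Woolgar, *A gradient flow for worldsheet nonlinear sigma models*, Nucl. Phys. B 739 (2006).

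[PR22] F. Podestà and A. Raffero, *Bismut Ricci flat manifolds with symmetries*, arXiv:2202.00417.

[Str26] J. Streets, *Topology of low-dimensional generalized Ricci solitons and string backgrounds*, arXiv:2608.25829.

[Tau84] C. H. Taubes, *Self-dual connections on 4-manifolds with indefinite intersection matrix*, J. Differential Geom. 19 (1984).
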